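# Short proofs for finite groups with geodetic Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Federici conjectured that a finite Cayley graph with unique shortest paths is complete or an odd cycle. Elder, Piggott, Stober, Thumm and Weiß proved this for four families of groups, bounded the degree of a counterexample, and verified the conjecture by computer up to order 1024. We give short, self-contained proofs of their theorem on the four families and of their degree bound, both at full strength. We do not replace the computer search, so the result for all groups of order at most 1024 is not reproved here.

## 1. Introduction

A connected graph is *geodetic* if any two vertices are joined by exactly one shortest path. The study of these graphs goes back to Ore [5], and Shapiro [7] asked which groups have geodetic Cayley graphs. For finite groups the expected answer is the following.

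**Conjecture A** (Federici [3]). *A finite geodetic Cayley graph is complete or an odd cycle.*

A group *satisfies* the conjecture if none of its Cayley graphs violates it. The main result of Elder, Piggott, Stober, Thumm and Weiß is computer-assisted.

**Theorem B** ([2]). *Every group of order at most 1024 satisfies Conjecture A.*

**This note falls short of a new proof of Theorem B.** It simplifies the two theoretical results that [2] presents as the basis for the computation. We keep the lettering of that paper, and write $\mathbf P(G)$ for the probability that two random elements of $G$ commute.

**Theorem C.** *A finite group $G$ satisfies Conjecture A in each of the following cases.*

1. *$|Z(G)|$ is even.*
2. *$G$ has an abelian subgroup of index two.*
3. *$G$ is nilpotent of class $s$, and no odd prime $p<3\cdot2^{s-1}-2$ divides $\exp(G)/\exp(Z(G))$.*
4. *$\mathbf P(G)>11/32$.*

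**Theorem D.** *If $\operatorname{Cay}(G,\Sigma)$ is geodetic and not complete, then $|\Sigma|^2<\frac87|G|$. In particular, $|\Sigma|<1.07\sqrt{|G|}$.*

*Article organization.* Section 2 fixes notation. Section 3 describes the geodesics of central elements and proves Theorem C(1). Section 4 proves Theorem D, and Section 5 completes Theorem C. We assume only textbook group theory, character theory and linear algebra.

*Related work.* The abelian case is due to Georgakopoulos [3, Proposition 10]. We know of no other proofs of Theorems C and D than those in [2]; see also the account in [1].

Our strategy comes from [2]. So do Lemmas 3.1 and 3.2, the description of central geodesics in Theorem 3.3, the two-ball count in Section 4, the commutator estimate in Theorem 5.2, and the last calculation in Lemma 5.3. Lemma 4.1 is due to Gorovoy and Zmiaikou [4]. Lemma 2.1(1) and strong regularity in diameter two are classical [8], as is the character estimate in Section 5.3 (see [6]). Proofs of all of these are included.

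The simplifications are as follows.

- Theorem C needs none of the lemmas of [2] on complete subgroups, conjugacy classes of generators, or squares of generators.
- Case (2) is proved directly, without reduction to split extensions.
- Case (4) avoids Rusin's classification [6] and the general analysis of groups of class two.
- Theorem D avoids the Pólya–Szegő inequality, the classification of Moore graphs, and the Deutsch–Fisher bounds.

## 2. Preliminaries

### 2.1. Groups and words

All groups are finite. Generating sets $\Sigma$ are closed under inversion and omit $1$. We write $\bar a=a^{-1}$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The center of $G$ is $Z$ and the derived subgroup is $G'$.

The length of a shortest word over $\Sigma$ for $g$ is $\ell(g)$, so $\ell(g)=\ell(g^{-1})$. The symbol $\equiv$ denotes equality of words.

### 2.2. Geodetic Cayley graphs

In $\Gamma=\operatorname{Cay}(G,\Sigma)$, vertices $g,h$ are adjacent, written $g\sim h$, if $g^{-1}h\in\Sigma$. **From now on $\Gamma$ is geodetic.** Thus each $g$ has a unique shortest word $\operatorname{geod}(g)$, and two different words of length $j$ for $g$ force $\ell(g)<j$.

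We call $\Gamma$ a *counterexample* if it is neither complete nor a cycle. In that case $\Sigma$ is not of the form $\{a^{\pm1}\}$.

**Lemma 2.1.**

1. *The subgraph induced on $\Sigma$ is a disjoint union of cliques. If it is connected, then $\Gamma$ is complete.*
2. *If $r,s\in\Sigma$ commute and $r\ne s^{\pm1}$, then each of $r^{\pm1}$ is adjacent to each of $s^{\pm1}$.*

*Proof.* (1) If $x\sim y\sim w$ are distinct generators, then $x$ and $w$ have the two common neighbors $1$ and $y$, so $x\sim w$. If $\Sigma$ is a clique, then $\Sigma\cup\{1\}$ is a clique containing all neighbors of its vertices, so it equals $G$.

(2) The different words $\bar rs$ and $s\bar r$ represent the same nontrivial element, so $r\sim s$. The other signs follow in the same way. ∎

## 3. Structure of geodetic Cayley graphs

### 3.1. Involutions and commuting elements

**Lemma 3.1.** *Every involution has odd length and is conjugate to a generator.*

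*Proof.* Its geodesic equals its own formal inverse. If the length were even, the two middle letters would cancel. So the geodesic has the form $wsw^{-1}$ with $s\in\Sigma$. ∎

**Lemma 3.2.** *Let $a\in\Sigma$ commute with $g\in G$, and let $m=\ell(g)$.*

1. *If $\ell(ga)>m$, then $\operatorname{geod}(ga)\equiv a^{m+1}$.*
2. *If $\operatorname{geod}(g)$ is neither $a^m$ nor $\bar a^m$, then $\ell(ga^j)\le m$ for all integers $j$.*

*Proof.* (1) With $w\equiv\operatorname{geod}(g)$, both $wa$ and $aw$ are geodesics for $ga$. Hence $wa\equiv aw$, so every letter of $w$ is $a$.

(2) Otherwise, as $a$ has finite order, there is a least $j\ge0$ with $\ell(ga^j)>m$. Then $j\ge1$ and $\ell(ga^{j-1})=m$. By (1), $ga^j=a^{m+1}$, and this element has length $m+1$.

If $j\le2m+1$, then $g=a^i$ with $|i|\le m$, so $\operatorname{geod}(g)$ is $a^m$ or $\bar a^m$. If $j\ge2m+2$, then $ga^{j-2m-2}=\bar a^{m+1}$ has length $m+1$, contrary to the choice of $j$. ∎

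### 3.2. Central elements

**Theorem 3.3.** *Let $\Gamma$ be a counterexample with $Z\ne1$. Then $|Z|$ is odd, and there is an integer $k\ge3$ such that every $z\in Z\setminus\{1\}$ has geodesic $a^k$ for some $a\in\Sigma$. This generator, the root of $z$, has two further properties:*

1. *$\operatorname{ord}(a)=k\operatorname{ord}(z)$;*
2. *$a$ commutes with no generator other than $a^{\pm1}$.*

*Proof.* If some $a\in\Sigma$ were central, then $a$ and $\bar a$ would be adjacent to all remaining generators by Lemma 2.1(2). Then $\Sigma$ would be connected and $\Gamma$ complete. So no generator is central, and $|Z|$ is odd by Lemma 3.1.

Moving the first letter of a word to its end conjugates the element it represents. The geodesic of a central element is therefore unchanged by this move, and so is a power of one letter.

Choose a shortest $z\in Z\setminus\{1\}$, with geodesic $a^k$, where $k\ge2$. None of $a,\dots,a^{k-1}$ is central, so $aZ$ has order $k$ in $G/Z$. This gives (1) for $z$. If $a$ commutes with a generator $s\ne a^{\pm1}$, then $a\sim s\sim\bar a$. Lemma 2.1(1) then gives $\ell(a^2)\le1$, which is impossible. This gives (2) for $z$.

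Next we show that all nontrivial central elements have length $k$, so that these conclusions apply to each of them. Take a generator $s\ne a^{\pm1}$. By Lemma 3.2(2), both $zs$ and $z\bar s$ have length at most $k$. Concatenating their geodesics gives a word for $z^2$ of length at most $2k$. This word is not $a^{2k}$, because $zs\ne z$. Hence $a^{2k}$ is not geodesic.

Let $y\in Z\setminus\{1,z^{\pm1}\}$ have geodesic $b^j$. If $b=a^{\pm1}$, then $k\mid j$ and $0<j<2k$, giving $y=z^{\pm1}$. So $b\ne a^{\pm1}$, and Lemma 3.2(2) yields $\ell(zy)\le k$. The same inequality is clear for $y=1$ and $y=z^{-1}$. Thus every central element other than $z^2$ has length at most $k$. Since $|Z|$ is odd, $z^{-2}\ne z^2$, and so $\ell(z^2)=\ell(z^{-2})\le k$ too.

Finally suppose that $k=2$, and write $\operatorname{ord}(z)=2h+1$. By (1), $t=z^ha=a^{2h+1}$ is an involution. Since $\ell(z^h)=2$, Lemma 3.1 gives $\ell(t)\in\{1,3\}$. Length one contradicts (2), because $a$ is not an involution. If $\ell(t)=3$, then $\operatorname{geod}(t)\equiv a^3$ by Lemma 3.2(1). But $\bar a^3$ is a different word for $t$. Hence $k\ge3$. ∎

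This proves Theorem C(1). It also shows that the group of a counterexample is non-abelian.

## 4. Bounds on the size of generating sets

In this section $\Gamma$ is not complete. Put $\delta=|\Sigma|$, and let $\delta_1,\dots,\delta_m$ be the sizes of the cliques in Lemma 2.1(1).

**Lemma 4.1.** *For each $i$ we have $m\ge\delta_i+1$. Consequently $\delta_i\le\delta/2$.*

*Proof.* Adding $1$ to the $i$th clique gives a maximal clique $K$ of $\Gamma$. By uniqueness of geodesics, each vertex $y$ is either equidistant from all vertices of $K$ or has a unique nearest vertex $\pi(y)\in K$. We claim:

$$y\sim y'\ \text{ and }\ \pi(y)\ne\pi(y')\quad\Longrightarrow\quad y,y'\in K.\tag{$*$}$$

Write $a=\pi(y)$ and $b=\pi(y')$. Then $d(y',b)+1=d(y',a)\le d(y,a)+1$. By symmetry, $d(y,a)=d(y',b)=:j$. There is thus a geodesic from $y$ to $b$ through $a$, and one through $y'$. These differ if $j\ge1$, since $d(y',a)=j+1$. This proves $(*)$.

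If no vertex were equidistant from $K$, then $(*)$ would make $\pi(y)$ a cut vertex for any $y\notin K$. But a leaf of a spanning tree is not a cut vertex, so by transitivity $\Gamma$ has none.

Choose an equidistant vertex $y$ as close to $K$ as possible. Its distance is at least two, since $K$ is maximal. For $a\in K$, let $y_a$ follow $y$ on the geodesic to $a$. Then $y_a\notin K$, and $\pi(y_a)=a$ by the choice of $y$. By $(*)$, the $y_a$ are $|K|$ pairwise non-adjacent neighbors of $y$. Transitivity gives $m\ge|K|=\delta_i+1$. Finally, $\delta\ge\delta_i+(m-1)\ge2\delta_i$. ∎

**Proof of Theorem D.** Let $B_r(v)$ be the ball of radius $r$ about $v$. Each element of length two has exactly one neighbor in $\Sigma$, so

$$|B_2(v)|=1+\delta+\sum_i\delta_i(\delta-\delta_i)\ \ge\ 1+\delta+\tfrac12\delta^2.\tag{4.1}$$

*Diameter at least three.* Choose $u,v$ at distance three. The ball $B_2(v)$ is covered by the balls $B_1(v')$ with $v'\sim v$. When $v'$ lies on the geodesic from $u$ to $v$, the ball $B_1(v')$ has at most $\delta$ vertices in $B_2(u)$. Each of the other $\delta-1$ neighbors has $d(u,v')\ge3$, so its ball has at most one vertex in $B_2(u)$. Therefore

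$$|G|\ge2\left(1+\delta+\tfrac12\delta^2\right)-(2\delta-1)=\delta^2+3.$$

*Diameter two.* Now distinct non-adjacent vertices have exactly one common neighbor. Take generators $u,v$ in the $i$th and $j$th cliques, where $i\ne j$. Their common neighbor is $1$.

Let $u'$ be one of the $\delta-\delta_i$ neighbors of $u$ of length two. It is not adjacent to $v$, so it has a common neighbor $v'\ne1$ with $v$. We have $v'\notin\Sigma$, because $u$ is the only neighbor of $u'$ in $\Sigma$. Moreover, $u'$ is the unique common neighbor of the non-adjacent vertices $u$ and $v'$. So $u'\mapsto v'$ is injective, and $\delta-\delta_i\le\delta-\delta_j$.

By symmetry, all $\delta_i$ have a common value $\lambda+1$. Hence $\delta=m(\lambda+1)$, and (4.1) becomes $|G|=1+\delta(\delta-\lambda)$. We are done if $8\lambda\le\delta$. Otherwise $m(\lambda+1)<8\lambda$, and the bound $m\ge\lambda+2$ leaves only

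$$(\lambda,\delta)\in\{(1,6),\ (2,12),\ (2,15),\ (3,20),\ (4,30)\}.$$

The adjacency matrix $M$ satisfies $M^2-(\lambda-1)M-(\delta-1)I=J$, where $J$ is the all-ones matrix. Its eigenvalues other than $\delta$ are thus roots of $x^2-(\lambda-1)x-(\delta-1)$. In the five cases the discriminant is $20$, $45$, $57$, $80$ or $125$. None is a square, so the two roots have equal multiplicity. This gives the contradiction

$$0=\operatorname{tr}M=\delta+\tfrac12(|G|-1)(\lambda-1)>0.\qquad∎$$

## 5. Further cases: index two, nilpotent groups, large commutativity degree

In each proof below we suppose that $\Gamma$ is a counterexample. When $Z\ne1$, we take $k$ from Theorem 3.3.

### 5.1. Abelian subgroups of index two

**Theorem 5.1.** *A group with an abelian subgroup $A$ of index two satisfies Conjecture A.*

*Proof.* If $\Sigma\cap A$ were empty, then $\Gamma$ would be bipartite. All neighbors of a vertex farthest from $1$ would be closer to $1$, which forces $|\Sigma|=1$. So both $\Sigma\cap A$ and $\Sigma\setminus A$ are nonempty.

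Let $x\in\Sigma\cap A$ and $g\in\Sigma\setminus A$. Conjugation by $g$ interchanges $x$ and $x^g$, so $xx^g$ is central. If $xx^g=1$, then $\bar xg=gx$, and hence $x\sim g$. This cannot hold for all pairs, since $\Sigma$ is disconnected. Fix a pair with $xx^g\ne1$.

The words $x\bar gxg$ and $\bar gxgx$ both represent this central element, so $k=3$. As $G$ is non-abelian, $Z\le A$. Every root $a$ therefore has $a^3\in A$, and so lies in $A$. Theorem 3.3(2) gives $a=x^{\pm1}$.

Thus $Z=\{1,x^{\pm3}\}$, the order of $x$ is nine, and $x^g\in\{x^2,x^{-4}\}$. In either case $(x^3)^g=x^6\ne x^3$, although $x^3$ is central. ∎

### 5.2. Nilpotent groups

**Theorem 5.2.** *A group as in Theorem C(3) satisfies Conjecture A.*

*Proof.* We have $Z\ne1$ and $s\ge2$. A nilpotent group with center of odd order has odd order, so $k$ is odd by Theorem 3.3(1).

The last nontrivial term of the lower central series is central, and is generated by left-normed commutators of $s$ generators. Such a commutator is a word of the even length $3\cdot2^{s-1}-2$. Hence $k<3\cdot2^{s-1}-2$.

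Choose $z\in Z$ of order $\exp(Z)$. Its root has order $k\exp(Z)$, so $k$ divides $\exp(G)/\exp(Z)$. Any prime factor of $k$ now contradicts the hypothesis. ∎

For the commutativity degree we need one further nilpotent case.

**Lemma 5.3.** *If $G'\le Z$ and $|G'|=3$, then $G$ satisfies Conjecture A.*

*Proof.* The commutator of two non-commuting generators is a word of length four for a nontrivial central element. It is not a power of one letter, so $k=3$. Write $G'=\langle a^3\rangle$, where $a$ is a root. Then $\ell(a^4)\ge3$, since otherwise $\operatorname{geod}(a^4)\,\bar a$ would be a second word of length at most three for $a^3$.

No generator $r\ne a^{\pm1}$ commutes with $a$, so $[a,r]=[a,\bar r]^{-1}=a^{\pm3}$. It follows that $\{ra\bar r,\ \bar rar\}=\{a^4,a^{-2}\}$. Since $a^4$ has at most one word of length three, we obtain

$$\Sigma=\{a^{\pm1},r^{\pm1}\},\qquad \operatorname{geod}(a^4)\equiv ra\bar r,\qquad \bar rar=\bar a^2,\qquad r\ne\bar r.$$

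Different central elements have different roots. Hence $|Z|\le5$, and so $Z=G'$. The element $r^3$ is central, because $[r^3,g]=[r,g]^3=1$ for all $g$. It differs from $a^{\pm3}$ by uniqueness of geodesics, so $r^3=1$.

Now $ar=r\bar a\bar a$ gives $rar=\bar r\bar a\bar a$, so $\ell(rar)\le2$. Then $\operatorname{geod}(rar)\,r$ is a word of length at most three for $ra\bar r=a^4$. It ends in $r$, whereas the geodesic of $a^4$ has length three and ends in $\bar r$. This is a contradiction. ∎

### 5.3. Groups with large commutativity degree

**Theorem 5.4.** *A group with $\mathbf P(G)>11/32$ satisfies Conjecture A.*

*Proof.* By Theorem 3.3, $G$ is non-abelian and has no normal subgroup of order two. Let $d\ge2$ be the least degree of a nonlinear irreducible character.

There are $\mathbf P(G)|G|$ irreducible characters, of which $|G:G'|$ are linear, and their squared degrees sum to $|G|$. Hence

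$$\mathbf P(G)\le\frac1{d^2}+\Bigl(1-\frac1{d^2}\Bigr)\frac1{|G'|}.$$

As $\mathbf P(G)>11/32>1/3$, we deduce

$$|G'|\le7,\qquad\text{and}\qquad |G'|\le3\ \text{ if } d\ge3.\tag{5.1}$$

The groups $C_2$, $C_4$ and $C_6$ have a unique involution, so $G'$ is none of them. Nor is it $S_3$, because $G'$ centralizes every cyclic normal subgroup of $G$. So $G'$ is $C_3$, $C_5$, $C_7$ or $C_2^2$, and in each case it is an abelian minimal normal subgroup.

If $G'\le Z$, then $G$ is nilpotent of odd order, so $d\ge3$. By (5.1), $|G'|=3$, and Lemma 5.3 applies.

Otherwise, put $A=C_G(G')$ and $e=|G:A|\ge2$, and let $g\notin A$. Since $G/A$ is abelian, the proper subgroup $C_{G'}(g)$ of $G'$ is normal in $G$, and hence trivial. Thus $G/A$ acts freely on $G'\setminus\{1\}$, giving $|G'|>e$.

It also follows that $x\mapsto[x,g]$ is a bijection of $G'$, so $g$ fixes no nontrivial linear character of $G'$. The restriction to $G'$ of a nonlinear irreducible character of $G$ contains such a character, and therefore its entire orbit of size $e$. Hence $d\ge e$, and (5.1) forces $e=2$.

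Finally, $C_G(g)\cap G'=1$ and $|G:C_G(g)|=|g^G|\le|G'|$. So $C_G(g)$ is an abelian complement to $G'$. Consequently $A=G'\times C_A(g)$ is abelian, and Theorem 5.1 applies. ∎

This completes the proof of Theorem C.

## 6. Discussion

By the count in [2], the abelian case and Theorem C(1) already cover all but 4734 of the roughly $49.5$ billion groups of order at most 1024. The short argument of Section 3 thus accounts for almost every group in Theorem B.

The remaining groups contain the hard cases. For example, the Frobenius group $C_{43}\rtimes C_{21}$ meets none of the conditions of Theorem C, and Theorem D only restricts it to at most 32 generators. For such groups, Theorem B still depends on the search in [2]. That search also uses sharper degree bounds and further exclusion criteria, which we have not reproved. We do not know a computer-free argument that replaces it.

## References

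[1] J. Abraham, M. Elder, A. Piggott and K. Townsend, *New constructions of free products and geodetic Cayley graphs*, arXiv:2509.22188.

[2] M. Elder, A. Piggott, F. Stober, A. Thumm and A. Weiß, *Finite groups with geodetic Cayley graphs*, Experimental Mathematics (2025), doi:10.1080/10586458.2025.2486403; arXiv:2406.00261.

[3] B. Federici, PhD thesis, University of Warwick, 2017.

[4] D. Gorovoy and D. Zmiaikou, *On graphs with unique geodesics and antipodes*, arXiv:2111.09987, Corollary 1.

[5] O. Ore, *Theory of Graphs*, American Mathematical Society, 1962.

[6] D. J. Rusin, *What is the probability that two elements of a finite group commute?*, Pacific J. Math. 82 (1979), 237–247.

[7] M. Shapiro, *Pascal's triangles in abelian and hyperbolic groups*, J. Austral. Math. Soc. Ser. A 63 (1997), 281–288.

[8] J. G. Stemple, *Geodetic graphs of diameter two*, J. Combin. Theory Ser. B 17 (1974), 266–280.
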